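\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\newtheorem*{corB}{Corollary~\ref{cor:cosets}}
\newtheorem*{theoremC}{Theorem~\ref{thm:algorithm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GN}{\mbox{\sc gn}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\title{Grid Diagrams and Pairs of Legendrian Lens Space Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker and Grigsby showed that grid diagrams represent all Legendrian links in a universally tight lens space. We determine exactly what a grid diagram records. Up to commutation, a grid diagram in $L(p,q)$ is the same thing as a Legendrian link for the positive universally tight structure, a Legendrian link for the negative one, and a smooth identification of the two. This extends the Dynnikov--Prasolov classification from $S^3$ to all lens spaces, with no hypothesis on the link, and gives a new proof in $S^3$. As a consequence, Legendrian isotopy of links in universally tight lens spaces is decidable.
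\end{abstract}
\maketitle

\section{Introduction}

The lens space $M=L(p,q)$ carries a positive and a negative universally tight contact structure, $\xi_+$ and $\xi_-$. Baker and Grigsby \cite{BG} associate to a grid diagram $G$ a $\xi_+$--Legendrian link $\LL_+(G)$. They prove that every $\xi_+$--Legendrian link arises in this way, and they list the moves relating its diagrams. By symmetry, $G$ also determines a $\xi_-$--Legendrian link $\LL_-(G)$. Commutations preserve both links, so one may ask which pairs occur and how many commutation classes give each pair.

We answer both questions. Fix a link $K\subset M$. A \emph{marking} of a link $K'$ is a diffeomorphism of $M$, isotopic to the identity, that takes $K$ to $K'$. Markings are considered up to isotopy through such maps. The markings of $K$ itself form a group $\Sym(K)$.

\begin{theoremA}
For every link $K\subset L(p,q)$, the map $G\mapsto(\LL_+(G),\LL_-(G))$ is a bijection from marked grid diagrams of $K$, up to commutation, to pairs consisting of a marked $\xi_+$--Legendrian and a marked $\xi_-$--Legendrian representative of $K$, each up to Legendrian isotopy.
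\end{theoremA}

For a marked Legendrian link $\Lambda$, let $H(\Lambda)\subset\Sym(K)$ be the subgroup realized by Legendrian isotopies from $\Lambda$ to itself.

\begin{corB}
For any $\xi_\pm$--Legendrian representatives $\Lambda_\pm$ of $K$, the commutation classes of unmarked diagrams representing both are in bijection with the double cosets
\[H(\Lambda_+)\backslash \Sym(K)/H(\Lambda_-).\]
\end{corB}

\begin{theoremC}
There is an algorithm which, given $p$, $q$ and grid diagrams of two Legendrian links in $(L(p,q),\xi_+)$, decides whether the links are Legendrian isotopic.
\end{theoremC}

In $S^3$ these results are due to Dynnikov and Prasolov. They proved in \cite{DP1} that every pair occurs. They obtained the classification and the algorithm in \cite{DP4}, building on their theory of rectangular surfaces \cite{DP2,DP3} and on work of Dynnikov and Shastin \cite{DS}. Lifting to $S^3$ does not reduce our statements to theirs, because the moves they produce need not be equivariant.

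Our proof has two parts. The first simplifies an annulus between two grid knots. It uses the foliation method of Birman--Menasco, Cromwell and Dynnikov \cite{BM,Cr,Dy}, and the idea of working with annuli comes from LaFountain and Menasco \cite{LM}. Our tiles and collars are those of \cite{DP2}, and Lemma~\ref{lem:merge} is a lens space version of the wrinkle reduction of \cite{DP3}. The second part proves uniqueness by a different route from \cite{DS,DP4}: after enough components have been added, a grid diagram can be read off from classical invariants.

\subsection{Motivation}
The move theorem of \cite{BG} can certify that two Legendrian links are isotopic. It cannot certify that they are distinct, since it allows arbitrarily many stabilizations. Invariants such as those of \cite{TN} distinguish particular pairs. A commutation class, on the other hand, is a finite set, and Corollary~\ref{cor:cosets} reduces every comparison to a search in such a set.

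The classification also describes the diagrams of least grid number, which were considered in \cite{BG} with a view to the Berge conjecture; see Corollary~\ref{cor:minimal}. We do not address that conjecture here. In Section~\ref{sec:calc} we show that the realization of all pairs, with the usual formula for the grid number, cannot extend to all tight contact structures on lens spaces.

\section{Notation and Orientation Conventions}

Throughout, $p\geq1$ and $q$ are coprime. Links are oriented, their components are numbered, and isotopies respect both. Let $T$ be the quotient of the $(\theta,\varphi)$--plane by the lattice generated by $(0,1)$ and $(\frac1p,\frac qp)$. We call the vertical circles of $T$ \emph{columns} and the horizontal circles \emph{rows}. Each has length $1$. The lens space $M$ is obtained from $T\times[0,1]$, with last coordinate $\tau$, by collapsing each column of $T\times\{0\}$ and each row of $T\times\{1\}$ to a point. Set
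\[\xi_\pm=\ker\big((1-\tau)\,d\theta\pm\tau\,d\varphi\big).\]
Then $\xi_+$ is the structure $\xi_{UT}$ of \cite{BG}, and it orients $M$. The map $\varphi\mapsto-\varphi$ identifies $\xi_-$ with $\xi_{UT}$ on $L(p,-q)=-M$.

A \emph{grid diagram} is a finite set of \emph{markers} in $T$, labelled $X$ or $O$, such that every row and every column contains either no marker or exactly one of each kind. Its grid number $\GN$ is the number of $X$'s. An $X$ and an $O$ may not coincide, so a trivial knot has grid number $2$. We identify a diagram with the link formed by the \emph{edges} $\{P\}\times[0,1]$ over its markers, oriented by the labels. The \emph{vertices} of this link are the occupied rows and columns.

The link is tangent to both $\xi_+$ and $\xi_-$, and rounding its corners gives $\LL_\pm(G)$. Our diagrams are the dual diagrams of \cite[\S4]{BG}, so no mirror appears in the passage from $G$ to $\LL_+(G)$.

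An \emph{isotopy} of diagrams moves rows and columns without collisions. In a \emph{commutation}, two occupied columns (or rows) pass each other, and at that moment their two pairs of markers are disjoint and do not interleave. We write $\approx$ for the relation generated by isotopies and commutations.

A \emph{stabilization} splits a column into two adjacent ones, joined by a short \emph{step} in a new row. Suppose the link enters the old column at $P$ and leaves it at $Q$. The \emph{kind} of the stabilization is a pair of signs $(h,v)$. Here $h=+$ if the step runs to the right, and $v=+$ if the step lies on the arc running upward from $P$ to $Q$. Rows are split in the same way, with $v=+$ if the step runs upward and $h=+$ if it lies on the arc running rightward from $P$ to $Q$. The stabilization has \emph{type I} if $hv=-$ and \emph{type II} if $hv=+$. Up to commutation these are the stabilizations of \cite{BG}.

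Let $\sim_+$ be generated by $\approx$ and type I (de)stabilizations, and $\sim_-$ by $\approx$ and type II (de)stabilizations. We use the following result.

\begin{theorem}[{\cite[\S4 and Theorem 5.1]{BG}}]\label{thm:BG}
Every $\xi_\pm$--Legendrian link is Legendrian isotopic to some $\LL_\pm(G)$. The links $\LL_\pm(G)$ and $\LL_\pm(G')$ are Legendrian isotopic if and only if $G\sim_\pm G'$.
\end{theorem}

Each move comes with an isotopy of the link, and so transports markings. A commutation passes two disjoint arcs through a common meridian disk. A stabilization pushes out a thin finger whose tip is the step.

\section{Grid Moves and Marked Links}

This section collects elementary facts about moves. Their counterparts in $S^3$ are well known.

\begin{lemma}\label{lem:rectangle}
Suppose that an embedded rectangle in $T$ contains no markers of $G$ except $k$ consecutive corners, and that replacing these by the other $4-k$ corners gives a diagram $G'$. If $k=2$, then $G'\approx G$. If $k=1$, then up to $\approx$ the diagram $G'$ is a stabilization of $G$. It has type I if the lone corner is NE or SW, and type II otherwise. The case $k=3$ is the inverse of the case $k=1$.
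\end{lemma}

\begin{proof}
For $k=2$, slide one side across the rectangle. Every line that it passes has its markers outside the rectangle, so each passage is a commutation. For $k=1$, stabilize using a tiny rectangle at the corner, and enlarge it by two such slides.
\end{proof}

\begin{lemma}\label{lem:operators}
Stabilization of a given kind on a given component is a well-defined operation on commutation classes, marked or not. These operations commute.
\end{lemma}

\begin{proof}
A step slides by commutations along its arc between $P$ and $Q$. When it is close to $P$, the same diagram is obtained by splitting the row of $P$, with the same $(h,v)$. Hence the step can travel all around its component. The finger varies continuously during this motion, so markings are respected.

To perform a given commutation of columns, put the step in a split row, away from those columns. Rows are treated symmetrically. Finally, two steps can be put in different places.
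\end{proof}

\begin{lemma}\label{lem:carry}
Let $G\cup\Gamma$ be a diagram. Any sequence of moves realizing $G\sim_\pm G'$ is the restriction of a sequence realizing $G\cup\Gamma\sim_\pm G'\cup\Gamma'$, for some $\Gamma'$.
\end{lemma}

\begin{proof}
Isotopies and stabilizations extend at once. Consider a commutation or destabilization involving columns $c$ and $c'$ that are adjacent in $G$, with $c$ on the left. We must clear the columns of $\Gamma$ from the strip between them.

Cut the circle of heights at two points $m,m'$ into closed arcs $U,U'$ that contain the markers of $c,c'$ respectively. For a destabilization, $m'$ is the height of the step. Otherwise the cut points are generic. Split each column of $\Gamma$ in the strip that has a marker in each arc. Use a step near height $m$, and put the half leading into $U'$ on the left. Let steps further to the left lie further toward $U$.

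Every column from $c$ to $c'$ now belongs to $U$ or to $U'$. A $U$--column commutes with every $U'$--column to its right, with the possible exception of the pair $c,c'$. So the $U'$--columns of $\Gamma$ can be moved to the left of $c$, and its $U$--columns to the right of $c'$.

The stabilizations we used have type I if $U$ lies just below $m$, and type II otherwise. For a commutation we can obtain either type by exchanging $m$ and $m'$. A destabilization has type I exactly when $U$ lies just above $m'$, so in that case the types agree.
\end{proof}

\begin{lemma}\label{lem:approx}
Any link in the complement of a diagram $G$ is isotopic there to some $\Gamma$ such that $G\cup\Gamma$ is a diagram.
\end{lemma}

\begin{proof}
We argue as in \cite[\S4]{BGH}. Push the link off the two cores, and project it to $T$ minus the markers of $G$. Make the projection rectilinear, with short segments on distinct unoccupied lines, and with the vertical strand at smaller $\tau$ at each crossing. Then push the vertical segments to $\tau=0$ and the horizontal ones to $\tau=1$.
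\end{proof}

Call a link $L$ \emph{asymmetric} if every diffeomorphism of $(M,L)$, even one ignoring orientations and numbering, is isotopic to the identity as a map of pairs.

\begin{lemma}\label{lem:asym}
Every link is contained in an asymmetric link.
\end{lemma}

\begin{proof}
There are infinitely many hyperbolic knots in $S^3$ with trivial symmetry group (for example, see \cite{BL}). Add two of them in small balls, inequivalent to each other and to all the given components. By \cite{My} we may add one more knot so that the complement becomes hyperbolic. By the theorems of Mostow and Waldhausen, every diffeomorphism of the resulting pair is isotopic to one of finite order, say $g$.

At least one of the two local knots is the only component of its type, so $g$ preserves it. Some lift of $g$ to $S^3$ then preserves one component of its preimage. This lift is a finite order symmetry of a hyperbolic knot with trivial symmetry group. Hence it is the identity, and so is $g$.
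\end{proof}

\begin{lemma}\label{lem:marked}
Theorem~\ref{thm:BG} holds for marked links and marked diagrams.
\end{lemma}

\begin{proof}
Given moves realizing $G\sim_\pm G'$, extend $G$ to an asymmetric diagram and apply Lemma~\ref{lem:carry}. Theorem~\ref{thm:BG} gives a Legendrian isotopy of the extended links. By asymmetry it transports markings as the moves do. So $\LL_\pm$ is well defined on marked classes, and it is clearly onto.

We construct a left inverse. Extend a marked Legendrian link $\Lambda$ to an asymmetric Legendrian link $\Lambda\cup J$. Move this to a diagram by a Legendrian isotopy, and delete $J$. For fixed $J$, the marked $\sim_\pm$ class of the result is well defined, by Theorem~\ref{thm:BG} and asymmetry. Two choices $J_1,J_2$ can be made disjoint and compared in a diagram of $\Lambda\cup J_1\cup J_2$, so the class does not depend on $J$. It is invariant under Legendrian isotopy, since an ambient contact isotopy carries $J$ along. For $\Lambda=\LL_\pm(G)$ we may choose $J$ by Lemma~\ref{lem:approx}, and we recover $G$.
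\end{proof}

\section{Grid Diagrams and Pairs of Legendrian Links}

We now prove the main theorem from two propositions, whose proofs occupy Sections~\ref{sec:annuli} and~\ref{sec:rigid}. A sequence of moves \emph{spares} a sublink if it never stabilizes or destabilizes a component of that sublink.

\begin{proposition}\label{prop:mix}
Let $Z\cup\Gamma_+$ and $Z\cup\Gamma_-$ be diagrams such that $\Gamma_+$ and $\Gamma_-$ are isotopic in $M-Z$. Here $Z$ may be empty. Then there is a diagram $W$ with $W\sim_+Z\cup\Gamma_+$ and $W\sim_-Z\cup\Gamma_-$, by sequences of moves that spare $Z$.
\end{proposition}

\begin{proposition}\label{prop:rigid}
Every diagram $D$ extends to a diagram $D\cup\Gamma$ with the following property. If $D'\cup\Gamma'\sim_+D\cup\Gamma$ and $D'\cup\Gamma'\sim_-D\cup\Gamma$, then $D'$ and $D$ are isotopic diagrams.
\end{proposition}

\begin{theorem}\label{thm:main}
For every link $K\subset L(p,q)$, the map $G\mapsto(\LL_+(G),\LL_-(G))$ is a bijection from marked grid diagrams of $K$, up to commutation, to pairs consisting of a marked $\xi_+$--Legendrian and a marked $\xi_-$--Legendrian representative of $K$, each up to Legendrian isotopy.
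\end{theorem}

\begin{proof}
\emph{Surjectivity.} By Lemma~\ref{lem:marked}, represent the two Legendrian links by diagrams $G_\pm$ with markings $g_\pm$. Choose $J$ so that $K\cup J$ is asymmetric, and move $g_\pm(J)$ in the complement of $G_\pm$ to a grid position $J_\pm$. Proposition~\ref{prop:mix}, with $Z$ empty, gives $W\sim_\pm G_\pm\cup J_\pm$. By asymmetry the two sequences of moves induce the same marking on $W$. Now delete the components corresponding to $J$.

\emph{Injectivity.} Let $G$ and $G'$ be marked diagrams with the same image, and let $g\colon(M,G)\to(M,G')$ be the map class relating their markings. By Lemma~\ref{lem:marked} there are sequences realizing $G\sim_+G'$ and $G\sim_-G'$ that both induce $g$.

Extend $G$ to an asymmetric diagram $D=G\cup J$, and extend $D$ to $D\cup\Gamma$ as in Proposition~\ref{prop:rigid}. Carrying $J\cup\Gamma$ along the two sequences gives
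\[D\cup\Gamma\ \sim_\pm\ G'\cup J_\pm\cup\Gamma_\pm .\]
Both links $J_\pm\cup\Gamma_\pm$ are isotopic in $M-G'$ to $g(J\cup\Gamma)$. Proposition~\ref{prop:mix}, with $Z=G'$, therefore gives a diagram
\[D''\cup\Gamma''\ \sim_\pm\ G'\cup J_\pm\cup\Gamma_\pm,\]
by moves that spare $G'$. By Proposition~\ref{prop:rigid}, $D''$ is isotopic to $D$. We obtain a loop of moves
\[D\ \longrightarrow\ G'\cup J_+\ \longrightarrow\ D''\ \longrightarrow\ D,\]
which induces the identity because $D$ is asymmetric. Restrict this loop to the components of $G$. The first arrow induces $g$, so the other two together induce $g^{-1}$. But on these components they consist only of isotopies and commutations. Hence $G\approx G'$ as marked diagrams.
\end{proof}

\begin{corollary}\label{cor:cosets}
For any $\xi_\pm$--Legendrian representatives $\Lambda_\pm$ of $K$, with any markings, the commutation classes of unmarked diagrams representing both are in bijection with $H(\Lambda_+)\backslash \Sym(K)/H(\Lambda_-)$.
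\end{corollary}

\begin{proof}
The bijection of Theorem~\ref{thm:main} commutes with the action of $\Sym(K)$ on markings. This group acts transitively on the marked classes lying over the unmarked class of $\Lambda_\pm$, with stabilizer $H(\Lambda_\pm)$. Its orbits on the product of these two sets are the double cosets.
\end{proof}

\section{Tiled Annuli}\label{sec:annuli}

\subsection{Framings and collars}
We record a framing of a knot by the rational linking number of the knot with its push-off. For a knot diagram $x$, let $f_\pm(x)$ be the framing given by $\xi_\pm$. Thus $\tb(\LL_+(x))=f_+(x)$, while $\tb(\LL_-(x))=-f_-(x)$ when computed in $-M$. The two plane fields agree at the vertices. Along each edge, $\xi_-$ makes one right-handed half turn relative to $\xi_+$. Therefore, as in \cite[\S6]{BG},
\begin{equation}\label{eq:gap}
f_-(x)-f_+(x)=\GN(x).
\end{equation}
In particular a type I stabilization raises $f_-$ by $1$, and a type II stabilization lowers $f_+$ by $1$.

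In each row and column of $x$, choose one of the two segments joining the markers. At a marker the chosen segments leave in directions $(\sigma,0)$ and $(0,\sigma')$, where $\sigma,\sigma'=\pm1$. Attach to the edge over this marker a half-ribbon pointing in the direction $(\sigma\tau,\sigma'(1-\tau))$. At each vertex, join the two half-ribbons by the small sector of the meridian disk that lies over the chosen segment. We call the result a \emph{standard collar}.

\begin{lemma}\label{lem:collar}
Every framing $f$ with $f_+(x)\le f\le f_-(x)$ is induced by a standard collar.
\end{lemma}

\begin{proof}
Along an edge, the collar is tangent to $\xi_+$ if $\sigma\sigma'=-1$ and to $\xi_-$ otherwise. Its framing is thus $f_+(x)+e/2$, where $e$ is the number of edges of the second sort. If all segments run right or up, then $e=0$. If all run right or down, then $e=2\GN(x)$. Changing one segment changes $e$ by $0$ or $\pm2$.
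\end{proof}

\subsection{Constructing a band from an annulus}
A \emph{tile} is a lattice orbit of closed rectangles in the plane, with sides parallel to the axes.

\begin{definition}
Let $R\cup x$ and $R\cup y$ be diagrams, where the knots $x$ and $y$ may share vertices and edges. A \emph{band} between them is a finite set of tiles satisfying the two conditions below. By a \emph{point} we mean a corner of one of the rectangles, or a lift of a marker of $R$, $x$ or $y$.
\begin{enumerate}
\item[(B1)] A point lies in a rectangle only as one of its corners. Two rectangles with a common corner lie in opposite quadrants at that corner.
\item[(B2)] Let $F$ be the complex whose edges are the corners of tiles and the markers of $x\cup y$, regarded in $T$, whose vertices are their rows and columns, and which has one square for each tile, attached along its four corners. Then $F$ has no vertex in common with $R$. Attaching disks $\Delta_x,\Delta_y$ along $x,y$ turns $F$ into an oriented sphere, with $\partial\Delta_x=x$ and $\partial\Delta_y=-y$.
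\end{enumerate}
\end{definition}

By (B1), rectangles have width and height less than $1$. No square is glued to itself, because a translation matching opposite corners would produce a M\"obius band. So each rectangle embeds in $T$.

Call a vertex of $F$ \emph{interior} if it is not on $x\cup y$. At an interior vertex, the adjacent sides of rectangles cover the row or column exactly once, and the rectangles lie alternately on its two sides. Interior vertices therefore have even valence.

\begin{lemma}\label{lem:exist}
Let $R\cup x\cup y$ be a diagram, and let $A\subset M-R$ be an embedded annulus with $\partial A=x-y$. Suppose that its framing $f$ lies between $f_+$ and $f_-$, inclusive, for both $x$ and $y$. If $x$ is a trivial knot, suppose also that $f\ne0$. Then there is a band between $R\cup x$ and $R\cup y$.
\end{lemma}

\begin{proof}
\emph{General position.} By Lemma~\ref{lem:collar} we may assume that $A$ has standard collars. Make it transverse to the core $\tau=1$, and let $V$ be the complement of a thin neighborhood of that core. We may assume that $A$ meets this neighborhood in meridian disks and sectors. Thus $A$ meets $\partial V\cong T$ in whole rows and in the chosen horizontal segments.

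The solid torus $V$ is fibered by disks of constant $\theta$, which we call \emph{pages}. The link meets $V$ in arcs, one in the page of each occupied column. Near an arc of $x\cup y$, take coordinates on $A$ with $s$ running along the arc and $t\geq0$ running inward. After a small isotopy, $\theta$ is a constant plus $\pm t$ if the two horizontal segments leave the column on the same side. Otherwise it is a constant plus $st$. Make $\theta$ a Morse function elsewhere on $A\cap V$, with each page containing at most one critical point or link arc. Choose regular pages separating all these special pages.

\emph{Closed leaves.} Suppose that $A$ meets a chosen page in a circle, and take an innermost one. If it were essential in $A$, then $x$ would bound a disk inducing the framing $f$, contrary to hypothesis. So it bounds a disk in $A$. Replace that disk by a push-off of the disk in the page, with a single extremum. This preserves a collar of $\partial A$ and creates no saddle. Repeat until $A$ meets the chosen pages only in arcs.

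Between consecutive chosen pages there is now at most one saddle or link arc. Any remaining closed leaves fill a disk bounded by a loop at a saddle. The piece of $A$ containing such a saddle is a disk joining two arcs with the same endpoints, and we treat it as a product.

\emph{Events.} Record the arcs of $A$ in each page by their endpoints. As $\theta$ goes around, we meet the following \emph{events}.
\begin{itemize}
\item At a saddle, two opposite sides of a quadrilateral are replaced by the other two.
\item At an arc of $x\cup y$, either a parallel arc is born or dies, or one side of a triangle based on the link arc is replaced by the other side.
\item At an arc of $R$, nothing changes.
\end{itemize}
Each event has a polygon with two, three or four vertices on the boundary of the page. The arcs not taking part in the event are disjoint from this polygon.

In each page, select one complementary region of the arcs. Just before and just after an event, select a region containing its polygon. Between events, pass from one required region to the next by crossing arcs one at a time, in distinct pages. Count each crossing as a further event, at which the arc dies and is reborn, and whose polygon is the arc itself.

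\emph{Tiles.} Every arc lives for a bounded interval $I$ of $\theta$, since $A$ has no closed component. Let $J$ be the part of the boundary of the page that the arc cuts off from the selected region. Take $I\times J$ as a tile.

The points are exactly the vertices of the event polygons. If an arc does not take part in an event, then its $J$ misses the vertices of the polygon. If it does take part, then its $J$ joins consecutive vertices. When two such intervals share an endpoint, they lie on opposite sides of it, and one arc dies while the other is born. This proves (B1).

Finally, cut $A$ along the leaves taking part in events, extended to the core $\tau=1$, and put a vertex at the center of each such leaf. This divides $A$ into squares and identifies it with $F$. So (B2) holds.
\end{proof}

\subsection{Removing a vertex of valence two}
In a lens space, a tile may run past the same column several times. The next lemma shows that this causes no trouble, provided we move the correct block of columns.

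\begin{lemma}\label{lem:merge}
Let $v$ be an interior vertex of valence two in a band. Let $t,t'$ be its squares, $u,u'$ its neighbors, and $w\in t$, $w'\in t'$ the vertices opposite to $v$.
\begin{enumerate}
\item We have $w\neq w'$. The paths $wuw'$ and $wu'w'$ along $t\cup t'$ are the only two-edge paths in their homotopy class in $F$ relative to endpoints.
\item One can delete $t,t'$ and slide a block of columns or rows until $w$ and $w'$ meet, in such a way that (B1) holds at the end. The only identifications are $w=w'$, $wu=w'u$ and $wu'=w'u'$. Before the last moment, $R\cup x$ and $R\cup y$ change by isotopies and commutations.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the case that $v$ is a column, and work in the cylinder $\R\times\R/\Z$. Lift the two tiles to $r=[a,b]\times J$ and $r'=[b,c]\times J'$, where $J$ and $J'$ are complementary closed arcs. Using the symmetry $(\theta,\varphi)\mapsto-(\theta,\varphi)$, we may assume $|J|\le\frac12$. Condition (B1) gives the following facts.
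\begin{enumerate}
\item[(i)] Points over $(a,b)$ have height outside $J$, and points over $a$ have height in $J'$. Points over $(b,c)$ have height in the interior of $J$, and points over $c$ have height in $J$.
\item[(ii)] Except for the sides of $r$ and $r'$, vertical sides over $a$ lie in $J'$, and vertical sides over $c$ lie in $J$.
\item[(iii)] A vertical side over $(a,b)$ either misses $J$ or contains $J$ in its interior. In the second case its whole rectangle lies over $(a,b)$.
\item[(iv)] A vertical side over $(b,c)$ either lies in the interior of $J$ or contains $J'$ in its interior. In the second case its whole rectangle lies over $(b,c)$.
\end{enumerate}

We claim that $(b,c]$ contains no element of $\{a,b\}+\frac1p\Z$. Otherwise a translate of $r$ has a vertical side there. This side has length $|J|\le|J'|$, so by (iv) it does not lie over $(b,c)$. By (ii) it equals $\{c\}\times J$. The translation is then horizontal, hence integral, and the side is a left side by (B1). So $t$ and $t'$ share all four edges and form a closed surface in $F$. This contradicts (B2), and proves the claim.

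Thus $(b,c]$ embeds in the circle of columns, and this block contains $w'$ but not $w$. A path as in (1) lifts to $S^3$ as a path from the column $a$ to the column $c$. It gives points over $a$ and $c$ at one height, which lies in $J\cap J'$ by (i). This proves (1).

Now compress the block toward $b$, until $\epsilon=c-b$ is smaller than all gaps between columns outside the block. Delete $t$ and $t'$, and slide the block and all its translates to the left by $c-a$. The block ends over $(a-\epsilon,a]$. By (i), every passage of a moving column through a stationary one is a commutation, and the only final identifications are those stated.

It remains to check (B1). The incidence of a point with a rectangle can change only when the point meets a vertical side, with exactly one of the two moving. Before the last moment there are two ways for this to happen.

First, a moving point may meet a stationary side. Then the rectangle is as in the second case of (iii). Its height exceeds $|J|$, so by (ii) and (iv) its other side is also stationary. The point crosses both sides and ends outside the rectangle.

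Second, a moving side may meet a stationary point. Then the rectangle is as in the second case of (iv). It ends over $(a-\epsilon,a)$, where there is no stationary point.

At the last moment, by (i) and (ii), contact occurs only at the two points of $\{a\}\times\partial J$, and only with corners. At each of these points there is at most one stationary rectangle, which was opposite to $r$, and at most one moving rectangle, which was opposite to $r'$. They occupy opposite quadrants.
\end{proof}

\subsection{Simplifying a band}
Give each square of $F$ the Euclidean metric of the unit square. Call a vertex \emph{positive} if it is interior of valence two, or if it lies on exactly one of $x,y$ and meets a single corner of a square. Every other vertex outside $x\cap y$ has nonpositive curvature.

For a positive vertex $v$, let $\delta(v)$ be the union of the one or two diagonals issuing from $v$. This is an arc with distinct ends, by Lemma~\ref{lem:merge}(1) in the interior case. If both ends lie on $x$, then $\delta(v)$ and an arc of $x$ bound a disk in $F$, on the side away from $\Delta_y$. We say that this disk \emph{obstructs} $v$ if it is larger than the one or two half-squares along $\delta(v)$. We make the same definition with $x$ and $y$ exchanged.

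\begin{lemma}\label{lem:unobstructed}
If a band has a positive vertex, then it has an unobstructed one.
\end{lemma}

\begin{proof}
We may assume that some vertex is obstructed. Choose an obstructing disk $E$ of least area, bounded by $\delta(v)$ and, say, an arc of $x$. It meets $y$ at most in the ends of $\delta(v)$.

The exterior angle of $E$ at each end of $\delta(v)$ is at most $3\pi/4$. If $v$ is interior, there is a further exterior angle of $\pi/2$ at $v$. These angles can sum to $2\pi$ only when $E$ consists of two half-squares, which is excluded. By the Gauss--Bonnet formula, $E$ contains a positive vertex $v^*\notin\delta(v)$.

Let $u$ be the right-angled vertex of the half-squares of $E$ along $\delta(v)$. We check that $u$ is not positive. If $v\in x$, then $u\in x$, and a single corner at $u$ would make $E$ a half-square. If $v$ is interior, then $u$ meets at least two corners, and it cannot be interior of valence two because $\delta(v)$ has distinct ends. So $v^*\ne u$, and all squares at $v^*$ lie in $E$.

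If both ends of $\delta(v^*)$ lie on $x$, the disk that it cuts off along $x$ is smaller than $E$, so that disk does not obstruct. Suppose that both ends lie on $y$. Then they are the ends of $\delta(v)$, and both $v$ and $v^*$ are interior. The two-edge path along the squares of $v$ on the side away from $E$ is homotopic to $\delta(v^*)$, but it does not lie in $E$. This contradicts Lemma~\ref{lem:merge}(1) for $v^*$. Hence $v^*$ is unobstructed.
\end{proof}

\begin{lemma}\label{lem:band}
If there is a band between $R\cup x$ and $R\cup y$, then some diagram $W$ satisfies $W\sim_-R\cup x$ and $W\sim_+R\cup y$, by moves that spare $R$.
\end{lemma}

\begin{proof}
First note that the conclusion survives a stabilization of $x$. For type II we keep $W$. For type I we stabilize $W$ in the same way and use Lemma~\ref{lem:operators}. The same holds for $y$, with the types exchanged.

We induct on the number of tiles. If there are none, then $x=y$. Otherwise it suffices to reach a band with fewer tiles, using commutations together with destabilizations of $x$ and $y$.

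\emph{Case 1: an unobstructed positive vertex $v$ lies on $x$ or $y$.} Say $v\in x$. If the opposite vertex of its square is not on $x$, push the two edges at $v$ across the square. If the opposite vertex is on $x$, then three sides of the square lie on $x$, because $v$ is unobstructed. The fourth side does not, since the square and $\Delta_x$ cannot make up the whole sphere. Replace the three sides by the fourth. In both cases $x$ remains embedded, the other tiles form a band, and Lemma~\ref{lem:rectangle} applies.

\emph{Case 2: an unobstructed positive vertex $v$ is interior.} Apply Lemma~\ref{lem:merge}. On the sphere, this contracts the arc $\delta(v)$ and collapses the two resulting bigons, so we again have a sphere. If at most one of $w,w'$ lies on $x$, then $x$ remains embedded and $R\cup x$ changes only by $\approx$.

If both lie on $x$, then $x$ contains one of the two paths of Lemma~\ref{lem:merge}(1), say $wuw'$, because $v$ is unobstructed. It does not contain the other, since $\Delta_x\cup t\cup t'$ is not the whole sphere. Just before the last moment, $u$ is a step between the adjacent lines $w$ and $w'$. Merging these lines and deleting the doubled edge is a destabilization. The same discussion applies to $y$, and the result is a band with two fewer tiles.

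\emph{Case 3: there is no positive vertex.} By Lemma~\ref{lem:unobstructed} this is the only remaining case. If $x$ met $y$, then a region between them would be a disk bounded by an arc of $x$ and an arc of $y$. Its two exterior angles at $x\cap y$ would each be less than $\pi$, so Gauss--Bonnet would give a positive vertex. Hence $F$ is an annulus. By Gauss--Bonnet again it is flat with geodesic boundary, so it is a stack of rings of squares.

Push $x$ across a ring, one square at a time. By Lemma~\ref{lem:rectangle} this is a stabilization, followed by commutations and a destabilization. The lone edges in the first and last moves are parallel to $\partial F$. By (B1), whether an edge is a NE/SW corner or a NW/SE corner does not depend on the adjacent tile, and these two classes alternate around each square. So all edges parallel to $\partial F$ belong to one class, and all our (de)stabilizations have one type. Thus $R\cup x\sim_+R\cup y$ or $R\cup x\sim_-R\cup y$. Take $W=R\cup x$ in the first case and $W=R\cup y$ in the second.
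\end{proof}

\subsection{Proof of Proposition~\ref{prop:mix}}
All moves in this proof spare $Z$.

\emph{Step 1: $Z\cup\Gamma_-$ and $Z\cup\Gamma_+$ are related by moves of both types.} After a small shift, $\Gamma_-$ and $\Gamma_+$ share no row or column. Break the isotopy between them into stages, each of which moves one component to a section of its tubular neighborhood. Both positions cobound annuli with a longitude on the boundary of that neighborhood, and we choose this longitude to have nonzero framing. So $\Gamma_-$ and $\Gamma_+$ are joined by a chain of links in $M-Z$. Consecutive links differ by moving one component across an annulus of nonzero framing that misses the other components.

By general position, the distinct knots occurring in the chain are disjoint. By Lemma~\ref{lem:approx} we may move all the new knots into grid position at once, fixing $Z\cup\Gamma_-\cup\Gamma_+$. For each consecutive pair of links, stabilize the two knots that differ, using both types, until the framing condition of Lemma~\ref{lem:exist} holds. Lemmas~\ref{lem:exist} and~\ref{lem:band} then relate the two diagrams.

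\emph{Step 2.} Call a diagram $Y$ \emph{good} if some $W$ satisfies $W\sim_+Y$ and $W\sim_-Z\cup\Gamma_-$. Certainly $Z\cup\Gamma_-$ is good. Goodness is preserved by $\sim_+$. It is preserved by type II stabilizations, since we can stabilize $W$ as well. By Step 1, it remains to show that it is preserved by type II destabilizations.

So let $Sy$ be a type II stabilization of a component $y$ of a diagram $R\cup y$, and suppose that $W$ shows $R\cup Sy$ to be good. Let $y'$ be the translate of $y$ by $(\epsilon,\epsilon)$. This direction is transverse to $\xi_+$, so $y$ and $y'$ cobound an annulus in $M-R$ with framing $f=f_+(y)$. Stabilize $y$ within the diagram $R\cup y\cup y'$, and use Lemma~\ref{lem:carry} to carry $y'$ along the moves from $R\cup Sy$ to $W$. We obtain
\[R\cup Sy\cup y'\ \sim_+\ R_1\cup x\cup y_1,\qquad\text{where } W=R_1\cup x.\]
The knots $x$ and $y_1$ cobound an annulus in $M-R_1$ with framing $f$, and
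\[f_+(y_1)=f,\qquad f_+(x)=f-1.\]
By \eqref{eq:gap}, we have $f\le f_-$ for both knots. If they are trivial, then $f\le-1$, by Bennequin's inequality for a lift of $y_1$ to $S^3$. Lemmas~\ref{lem:exist} and~\ref{lem:band} now give a diagram $W'$ with
\[W'\sim_-W\qquad\text{and}\qquad W'\sim_+R_1\cup y_1\sim_+R\cup y'\approx R\cup y.\]
Hence $R\cup y$ is good. \qed

\section{Recovering a Grid Diagram from Classical Invariants}\label{sec:rigid}

We first work in $S^3$, where $T=(\R/\Z)^2$. Write $\rot_\pm$ for the rotation number of $\LL_\pm$, and give markers the signs $\sgn X=1$ and $\sgn O=-1$.

For arcs $I,J\subset\R/\Z$, let $\gamma(I,J)$ be the knot whose markers are the corners of $I\times J$, with $X$'s at the SW and NE corners. Every knot diagram of grid number $2$ has this form, and replacing both arcs by their complements gives the same knot. It bounds a disk that meets each edge over the interior of $I\times J$ once. So there is a universal sign $\kappa$ such that, for any other component $c$ of a diagram containing it,
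\begin{equation}\label{eq:lk}
\lk(c,\gamma(I,J))=\kappa\sum_{P=(\theta,\varphi)\in c}\sgn(P)\,\mathbf 1_I(\theta)\,\mathbf 1_J(\varphi).
\end{equation}
Put $\langle I,I'\rangle=\mathbf 1_I(\text{start of }I')-\mathbf 1_I(\text{end of }I')$. This is nonzero exactly when the endpoints of the two arcs interleave. As a special case of \eqref{eq:lk},
\begin{equation}\label{eq:lk2}
\lk(\gamma(I,J),\gamma(I',J'))=\kappa\,\langle I,I'\rangle\langle J,J'\rangle .
\end{equation}

\begin{lemma}\label{lem:rigid}
Every diagram $D$ in $S^3$ extends to a diagram $D\cup\Gamma$ with the following property. Suppose that $D'\cup\Gamma'$ represents an isotopic link, and that corresponding components have equal $\GN$, $\rot_+$ and $\rot_-$. Then $D'$ and $D$ are isotopic diagrams.
\end{lemma}

\begin{proof}
We are free to enlarge $D$. So assume that it contains a noninvertible knot with $\rot_+\neq0$ and $\rot_-\ne0$. Assume also that any two of its components are joined by a chain of components in which consecutive linking numbers are nonzero.

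The four maps $(\theta,\varphi)\mapsto\pm(\theta,\varphi),\pm(\varphi,\theta)$ extend to rotations $\rho$ of $S^3$ that preserve both $\xi_\pm$. Each nontrivial $\rho$ reverses at least one of the two coorientations, and so negates $\rot_+$ or $\rot_-$. It therefore suffices to show that some $\rho(D')$ is isotopic as a diagram to $D$ or to its reverse. The noninvertible component then rules out the reverse, and its rotation numbers force $\rho$ to be the identity.

\emph{The extension.} Place the $N$ columns and $N$ rows of $D$ in $(0,\frac12)$. In each of the $N+1$ gaps into which the columns cut this interval, choose $N+1$ disjoint subintervals, which we call \emph{slots}. Do the same for the rows. Let $\Sigma_0$ consist of one point in each product of a column slot and a row slot.

Enlarge $\Sigma_0$ to a set $\Sigma\subset(0,\frac12)^2$ by adding:
\begin{itemize}
\item a point $e$ northeast of all of $\Sigma_0$;
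\item a point $w$ northwest of all of $\Sigma_0$ and lower than $e$;
\item for each $z\in\Sigma_0$, a point $z^\uparrow$ higher than $e$ and immediately to the right of $z$;
\item points chosen by the same three rules with left and right exchanged.
\end{itemize}
Choose all coordinates distinct from each other and from those of $D$. Let $\Gamma$ consist of the knots
\[\gamma_z=\gamma\big([s-\tfrac12,s],[t-\tfrac12,t]\big),\qquad z=(s,t)\in\Sigma\cup\{(0,0)\}.\]
By \eqref{eq:lk2}, two of these knots have linking number $\kappa$ if their $s$-- and $t$--coordinates are in the same order, and $-\kappa$ otherwise.

\emph{Recovering the two orders.} Write the corresponding components of $\Gamma'$ as $\gamma(I_z,J_z)$. Choose the arcs so that $\langle I_0,I_z\rangle=1$ for all $z\in\Sigma$. Then $\langle J_0,J_z\rangle=1$ by \eqref{eq:lk2}. The endpoints of the arcs $I_z$ interleave pairwise. So their starting points lie in $I_0$, their end points lie outside $I_0$, and both occur in one order $<_1$. Moreover $\langle I_z,I_{z'}\rangle=1$ exactly when $z<_1z'$. Define $<_2$ in the same way from the arcs $J_z$.

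Let $\prec$ be the product of the two coordinate orders on $\Sigma$, and let $\prec'$ be the product of $<_1$ and $<_2$. By \eqref{eq:lk2} they have the same comparable pairs. We now use Gallai's forcing argument \cite{Ga}. Suppose that two comparable pairs share an element and that their other elements are incomparable. Then, by transitivity, $\prec'$ agrees with $\prec$ on both pairs or on neither. For $z\prec z'$ in $\Sigma_0$, apply this along the sequence of pairs
\[(z,z'),\quad(z,z^\uparrow),\quad(z,e),\quad(w,e).\]
It follows that on $\Sigma_0$ the order $\prec'$ is $\prec$ or its reverse. The same argument applies with left and right exchanged. Hence on $\Sigma_0$ the pair $(<_1,<_2)$ is the pair of coordinate orders, up to exchanging them and reversing both. These four possibilities are permuted transitively by the rotations $\rho$. After applying one of them to $D'\cup\Gamma'$, we may assume that $<_1$ is the $s$--order and $<_2$ is the $t$--order on $\Sigma_0$.

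\emph{Recovering the markers.} Let $\theta$ be a column of $D'$. As $z$ increases in the order $<_1$, the value $\mathbf 1_{I_z}(\theta)$ jumps at most once. The jump is $\eta(\theta)$, where $\eta(\theta)=1$ for $\theta\notin I_0$ and $\eta(\theta)=-1$ for $\theta\in I_0$. Define $\eta'(\varphi)$ similarly for rows.

Since $D'$ has $N$ columns, each gap contains a slot within which no column jumps. Choose one such slot in each gap, and do the same for rows. Let $z_{ij}$, for $0\le i,j\le N$, be the points of $\Sigma_0$ in the products of the chosen slots. For a component $c$ of $D$, put $\ell_{ij}=\kappa\lk(c,\gamma_{z_{ij}})$ and
\[d_{ij}=\ell_{ij}-\ell_{i-1,j}-\ell_{i,j-1}+\ell_{i-1,j-1}\qquad(1\le i,j\le N).\]
By \eqref{eq:lk}, $d_{ij}$ is the sign of the marker of $c$ in column $i$ and row $j$. It is $0$ if there is no such marker.

Compute the same numbers from the corresponding component $c'$ of $D'$. A marker $P'=(\theta,\varphi)$ contributes to at most one $d_{ij}$, namely the one for which $\theta$ jumps at step $i$ and $\varphi$ jumps at step $j$. Its contribution is $\eta(\theta)\eta'(\varphi)\sgn(P')$. Since $c$ and $c'$ have equally many markers, we get a bijection $P\leftrightarrow P'$ with
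\[\sgn(P)=\eta(\theta)\,\eta'(\varphi)\sgn(P').\]
Taking all components together, every index $i$ occurs. So exactly one column of $D'$ jumps at each step, and likewise for rows.

The two markers in a column have opposite signs in both diagrams, so their rows have the same $\eta'$. Hence $\eta'$ is constant on each component of $D'$, and similarly so is $\eta$. Two components with different $\eta$ have their columns in complementary arcs, so they are split from each other. The same holds for $\eta'$. By our assumption on linking numbers, $\eta$ and $\eta'$ are constant on all of $D'$.

Thus the columns of $D'$ all lie in $I_0$ or all lie in its complement, and they occur there in the order in which they jump. The same is true of the rows. So $D'$ is isotopic to $D$ or to its reverse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Apply Lemma~\ref{lem:rigid} to the lift $\widetilde D$ of $D$ to $S^3$, obtaining $\widetilde D\cup\Gamma_0$. Perturb $\Gamma_0$ so that its columns and rows are distinct modulo $\frac1p$, both from each other and from those of $\widetilde D$. Let $\Gamma$ be its projection to $M$.

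Given $D'\cup\Gamma'$ as in the statement, lift the isotopy coming from $\sim_+$. By \eqref{eq:gap}, corresponding components have equal grid numbers. They have equal $\rot_\pm$, because Legendrian isotopies lift and all lifts of one component have the same invariants. By the lemma, $\widetilde D'$ and $\widetilde D$ are isotopic diagrams.

The resulting bijection between their columns preserves cyclic order. It therefore commutes with the shift by $\GN(D)$ places, which is rotation by $\frac1p$. The same holds for rows. Extend both bijections to circle homeomorphisms commuting with this rotation. They are isotopic to the identity through such homeomorphisms, and this isotopy descends to $T$.
\end{proof}

\section{Grid Number and Legendrian Equivalence}

Summing \eqref{eq:gap} over the components of a diagram gives
\begin{equation}\label{eq:tb}
\tb(\LL_+(G))+\tb(\LL_-(G))=-\GN(G),
\end{equation}
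since the linking numbers between components cancel. In \cite{BG} this yields a lens space version of Matsuda's lower bound \cite{Ma} for the grid number. Write $\overline{\tb}$ for the maximal Thurston--Bennequin number and $m(K)$ for $K$ regarded in $-M$.

\begin{corollary}\label{cor:minimal}
The number of commutation classes of diagrams of $K$ with grid number $n$ is
\[\sum\ \big|H(\Lambda_+)\backslash\Sym(K)/H(\Lambda_-)\big|,\]
where the sum is over pairs of Legendrian types with $\tb(\Lambda_+)+\tb(\Lambda_-)=-n$. In particular all these sets of double cosets are finite, and the least grid number is $-\overline{\tb}(K)-\overline{\tb}(m(K))$.
\end{corollary}

\begin{proof}
Combine \eqref{eq:tb} with Corollary~\ref{cor:cosets}. There are finitely many diagrams of each grid number, up to isotopy.
\end{proof}

Our algorithm follows the plan of \cite{DP4}. It needs the following consequence of standard $3$--manifold theory.

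\begin{lemma}\label{lem:generators}
Isotopy of links in $M$ is decidable, and a finite generating set of $\Sym(K)$ is computable.
\end{lemma}

\begin{proof}
An orientation-preserving diffeomorphism of $M$ is isotopic to the identity exactly when it acts trivially on $H_1(M)$ \cite{Bo}. Suppose first that the exteriors are irreducible. It suffices to find an orientation-preserving map $(M,K)\to(M,K')$ when one exists, and to generate the group of such maps when $K=K'$. The condition on $H_1(M)$ is then a finite check, and Schreier's lemma gives generators of $\Sym(K)$.

If the exterior is a solid torus or $T^2\times I$, a map is determined by its action on the homology of the boundary, and both problems are immediate. Otherwise we can compute the JSJ decompositions, the fibrations of the Seifert pieces, and the finitely many isometries between hyperbolic pieces \cite{JT,Ku}. Define the \emph{pattern} of a map to consist of the induced bijections of pieces and tori, the isometries of hyperbolic pieces, and the maps on $H_1$ of all JSJ and boundary tori.

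There is a computable finite list of candidate patterns. On a boundary torus the map is fixed by orientations, meridians and linking numbers. Next to a hyperbolic piece it is fixed by the isometry. Between two Seifert pieces it is fixed by two signs, since the two fibers are not parallel. A candidate is realized exactly when it is realized on each piece. For a Seifert piece this is read off from the Seifert invariants and the relative Euler number. So we can list one map for each realized pattern.

The maps with trivial pattern are generated by twists along JSJ and boundary tori, and by maps of Seifert pieces fixing the boundary. The latter are generated by twists along finitely many vertical tori and by lifts of the standard generators for the base orbifold, where only cone points with equal invariants may be permuted \cite[\S25]{Jo}. This is an explicit finite list.

In general, compute the prime decomposition of the exterior. It splits $K$ into nonsplit links in $S^3$ and one link in $M$, possibly empty, with irreducible exterior. Two links are isotopic exactly when their corresponding pieces are. By \cite{Mc}, maps of a connected sum are generated by maps of the punctured summands, slides, interchanges of summands and spins of $S^1\times S^2$ summands. Here there are no spins, and the numbering of components excludes interchanges. So $\Sym(K)$ is generated by the groups $\Sym$ of the pieces, twists about the splitting spheres, and slides of these spheres along generators of the fundamental groups of the summands.
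\end{proof}

\begin{theorem}\label{thm:algorithm}
There is an algorithm which, given $p$, $q$ and grid diagrams of two Legendrian links in $(L(p,q),\xi_+)$, decides whether the links are Legendrian isotopic.
\end{theorem}

\begin{proof}
Let $G$ and $G'$ be the diagrams. By Lemma~\ref{lem:generators} we may assume that they are smoothly isotopic, and we take $K=G$. Search for a diagram $W$ with $W\sim_+G'$ and $W\sim_-G$. One exists by Theorem~\ref{thm:main}.

Compute generators of $\Sym(K)$, and find an asymmetric hyperbolic diagram $G\cup J$. For each generator $g$, put $g(J)$ in a grid position $J_g$ in the complement of $G$, and search for moves from $G\cup J$ to $G\cup J_g$. By asymmetry they induce $g$. Let $k$ bound the lengths of all these sequences. Let $S$ be the operation that applies both kinds of type I stabilization to every component.

Let $G_g$ denote $G$ with the marking $g$. By Lemma~\ref{lem:operators}, the sequence for $g$ gives a marked equivalence $AG\approx BG_g$, where $A$ and $B$ are products of at most $k$ stabilizations. The two kinds of type I stabilization act on $\LL_-$ as the positive and negative Legendrian stabilizations. Comparing $\tb$ and $\rot_-$ for each component of the lift to $S^3$, we see that $A$ and $B$ have the same type I factors. Hence $S^kG\sim_-S^kG_g$ as marked diagrams. This holds for every generator, so
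\[H(\LL_-(S^kG))=\Sym(K).\]

Now $S^kW\sim_-S^kG$, and $S$ does not change $\LL_+$. By Corollary~\ref{cor:cosets}, the links $\LL_+(G)$ and $\LL_+(G')$ are Legendrian isotopic if and only if $S^kG\approx S^kW$. This is a finite check.
\end{proof}

\section{A Calculation in a Virtually Overtwisted Lens Space}\label{sec:calc}

One might hope to replace $\xi_\pm$ by an arbitrary pair of tight structures, so that every pair of Legendrian representatives still comes from a diagram satisfying \eqref{eq:tb}. We end by showing that this is impossible. Note that $\xi_-$ is the only tight structure on $-L(p,1)$ \cite{Ho}, so no other choice of partner repairs the example.

\begin{proposition}
Let $m\geq1$ and $p=2m+2$. There is a tight structure $\xi$ on $L(p,1)$, and a knot with a $\xi$--Legendrian representative $\Lambda$ and a $\xi_-$--Legendrian representative $\Lambda_-$, such that
\[\tb(\Lambda)+\tb(\Lambda_-)=m-1\geq0.\]
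\end{proposition}

\begin{proof}
Let $\Lambda\subset S^3$ be the Legendrian unknot with $\tb=-1$. On the boundary of its standard neighborhood, take a Legendrian ruling curve $U$ representing the longitude of framing $-(m+1)$. It meets the dividing set $2m$ times, so $\tb(U)=-(2m+1)$. Legendrian surgery on $U$ gives a Stein fillable, hence tight, structure $\xi$ on $L(p,1)$.

The annulus between $\Lambda$ and $U$ identifies $\Lambda$ with the curve $\lambda-(m+1)\mu$ on the Heegaard torus $\partial N(U)$. The contact framing of $\Lambda$ exceeds the framing given by this torus by $m$. The curve is half the sum of the two meridians $\lambda$ and $\lambda-p\mu$. In our coordinates it is $\pm(\frac12,-\frac12)$, since $(\frac12,\frac12)$ is not primitive.

The straight curve in this class at $\tau=\frac12$ is $\xi_+$--Legendrian, with the torus framing as its contact framing. It is $\LL_+(x)$ for the grid number one diagram $x$ with markers $(0,0)$ and $(\frac12,0)$. By \eqref{eq:gap}, $f_-(x)$ exceeds the torus framing by $1$. Taking $\Lambda_-=\LL_-(x)$ gives the sum $m-1$.
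\end{proof}

\end{document}
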